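\documentclass[12pt]{amsproc}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Restricted centralizers of commutators]{Restricted centralizers of commutators in profinite groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a multilinear commutator word. Detomi, Morigi and Shumyatsky proved that $w(G)$ is abelian-by-finite whenever $G$ is a profinite group in which each $w$-value has finite or open centralizer. We give a short proof of their theorem. It uses neither the classification of finite simple groups nor the Feit--Thompson theorem, and it needs Lie methods only for a two-generator pro-$p$ group.

\medskip
\noindent{\it Keywords:} profinite groups, centralizers, multilinear commutators, FC-elements
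\end{abstract}

\maketitle

\section{Introduction}

Following Shalev \cite{Sh}, one says that a group has restricted centralizers if every infinite centralizer of an element has finite index. Shalev proved that profinite groups with this property are abelian-by-finite.

The condition can also be imposed on the values of a word $w$ alone. For a profinite group $G$, let $w(G)$ be the closed subgroup generated by the $w$-values. The multilinear commutator words are the single variables and, recursively, the words $[u,v]$ in which $u$ and $v$ are multilinear commutator words with no common variable. The aim of this note is to give a short proof of the following theorem of Detomi, Morigi and Shumyatsky \cite[Theorem 1.1]{DMS}.

\begin{theorem}\label{main}
Suppose that $w$ is a multilinear commutator word and that each $w$-value of a profinite group $G$ has finite or open centralizer. Then $w(G)$ is abelian-by-finite.
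\end{theorem}

The next statement is deduced from Theorem \ref{main} in \cite[Corollary 1.3]{DMS}. We proceed in the opposite order, proving it directly and using it to obtain Theorem \ref{main}.

\begin{theorem}\label{finite}
Suppose that $w$ is a multilinear commutator word and that each nontrivial $w$-value of a profinite group $G$ has finite centralizer. If $w(G)\ne1$, then $G$ is finite.
\end{theorem}

The only earlier proof of Theorem \ref{main} known to us is the original one. In its main case, where all $w$-values have finite order, one first shows that $w(G)$ is locally finite and then analyses the structure of this compact torsion group. This involves the Feit--Thompson theorem, the work of Khukhro and Shumyatsky on pronilpotent subgroups generated by word values, a focal subgroup theorem for words, J.~S.~Wilson's structure theorem for compact torsion groups, the solution of Ore's conjecture, and Shalev's theorem. Several of these rest on the classification of finite simple groups.

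None of them is used here. Apart from textbook facts we quote three results, all of which are also needed in \cite{DMS}. One is the conciseness of multilinear commutator words \cite{Wi}. The other two are Lie-theoretic theorems of Zelmanov \cite{Ze} and of Wilson and Zelmanov \cite{WZ}, and they enter only in Lemma \ref{pro-p}.

The proof has three parts. In Section \ref{sec:FC} we treat groups having an open normal subgroup in which all $w$-values have open centralizers. The point is that, in a countably based group, elements with open centralizers have only countably many commutators with one another. Applied to the word $[w,w]$, this remark replaces the analysis of conjugacy class sizes in \cite[Section 4]{DMS}. In Section \ref{sec:finite} we prove Theorem \ref{finite}. The Frattini argument shows that the Sylow subgroups are finite and then supplies $w$-values of prime order, after which a computation in a Frobenius group suffices. In Section \ref{sec:final} we use Theorem \ref{finite} to show that the open subgroup required in Section \ref{sec:FC} always exists.

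The closest earlier work, besides \cite{DMS}, is the article \cite{DMS2} on uniform commutators by the same authors. The passage to a quotient with finite centralizers, which we make in Section \ref{sec:final}, appears in \cite[Section 6]{DMS2}, and an element of prime order acting without fixed points is used in \cite[Proposition 4.2]{DMS2}. That article takes Theorems \ref{main} and \ref{finite} as known and depends on the classification. Our use of Sylow normalizers is in the spirit of Herfort's work on compact torsion groups \cite{He}. Other borrowed arguments are credited where they occur. For further variations on Shalev's theorem see \cite{AS1,AS2}.

Sections \ref{sec:aux} and \ref{sec:comb} contain preliminary lemmas. Subgroups of profinite groups are closed unless they are called abstract.

\section{Auxiliary lemmas}\label{sec:aux}

We write $a^x=x^{-1}ax=a[a,x]$ and $a^E=\{a^x\mid x\in E\}$. An FC-element is an element with finitely many conjugates; in a profinite group this means that its centralizer is open. If $C_G(a)$ is finite, then $C_N(a)=1$ for all sufficiently small open normal subgroups $N$ of the profinite group $G$.

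If $a$ normalizes a subgroup $E$ and $C_E(a)=1$, then $x\mapsto a^x$ maps $E$ injectively into $aE$. Consequently, in this situation,
\begin{equation}\label{onto}
a^E=aE\quad\text{provided that $E$ is finite.}
\end{equation}
We need two extensions of \eqref{onto}. The first is standard.

\begin{lemma}\label{coprime}
Let $N$ be a normal subgroup and $F$ a finite soluble subgroup of a profinite group $G$, and suppose that their orders are coprime.
\begin{itemize}
\item[(a)] For each prime $q$, some Sylow $q$-subgroup of $N$ is $F$-invariant.
\item[(b)] If $a\in F$ and $C_N(a)=1$, then $a^N=aN$.
\end{itemize}
\end{lemma}

\begin{proof}
For a coprime action of a soluble group on a finite group, invariant Sylow subgroups exist and fixed points lift from invariant quotients \cite[Theorem 6.2.2]{Go}. Both facts pass to $N$ by compactness. The first is (a). By the second and \eqref{onto}, the closed sets $a^N$ and $aN$ have the same image in $G/(N\cap U)$ for each open normal subgroup $U$ of $G$. Hence they are equal.
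\end{proof}

The assertion about the centralizer in the next lemma, and its proof, are essentially in \cite[Lemma 6.2 and Proposition 6.3]{DMS2}. The additional conclusion $a\notin K$ will spare us any study of the structure of $K$.

\begin{lemma}\label{quotient}
Let $G$ be an infinite profinite group, $D$ an abstract subgroup which is a union of finite normal subgroups of $G$, and $K$ the closure of $D$. If $a\in G$ has finite centralizer, then $a\notin K$ and $C_{G/K}(aK)$ is finite.
\end{lemma}

\begin{proof}
Take an open normal subgroup $N$ with $C_N(a)=1$ and put $E=K\cap N$. Then $D\cap N$ is dense in $E$ and is a union of finite normal subgroups of $G$. By \eqref{onto}, the closed subset $a^E$ of $aE$ contains $a(D\cap N)$. Thus $a^E=aE$.

If $a\in K$, then $aE$ is open in $K$ and so meets $D$. Hence $a$ is conjugate to an FC-element. This is impossible, since $C_G(a)$ is finite and $G$ is infinite.

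Let $C/K=C_{G/K}(aK)$. The group $C$ acts by conjugation on the finitely many cosets of $E$ contained in $aK$, and the stabilizer of $aE=a^E$ is $C_G(a)E$. So $E$, and therefore $K$, has finite index in $C$.
\end{proof}

\section{Multilinear commutators on cosets}\label{sec:comb}

From now on $w=w(x_1,\dots,x_n)$ is a multilinear commutator word. We say that $w$ vanishes on a set of $n$-tuples if its only value there is $1$. Note that a $w$-value lies in a normal subgroup as soon as one of its entries does. The first two lemmas are known (see \cite{TS} and \cite[Sections 3 and 4]{DMS}); we include their proofs.

\begin{lemma}\label{comb}
Let $A_1,\dots,A_n,M$ be normal subgroups of an abstract group, put $M_i=A_i\cap M$, and fix an index $s$.
\begin{itemize}
\item[(a)] If $a_i\in A_i$ and $w$ is constant on $a_1M_1\times\dots\times a_nM_n$, then $w$ vanishes on the product obtained by replacing $a_sM_s$ with $M_s$.
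\item[(b)] If $w$ vanishes on $A_1\times\dots\times M_s\times\dots\times A_n$, then on $A_1\times\dots\times A_n$ the value of $w$ depends on the $s$th entry only modulo $M_s$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the identities
\begin{equation}\label{ids}
[cz,d]=[c,d]^z[z,d],\qquad [d,cz]=[d,c]^{z[z,d]}[d,z].
\end{equation}

(a) Given $g_i\in A_i$ and $h\in M_s$, there are $y_i\in g_i^M$ such that
\[
w(g_1,\dots,g_sh,\dots,g_n)=w(y_1,\dots,y_n)\,w(g_1,\dots,h,\dots,g_n).
\]
This is clear for $n=1$. Otherwise $w$ is $[u,v]$ or $[v,u]$, with $x_s$ occurring in $u$. By induction the value of $u$ has a factorization $cz$ of the displayed kind, and $z\in M$. Now apply \eqref{ids}, with $d$ the value of $v$; the conjugating elements $z$ and $z[z,d]$ lie in $M$, as required.

If $g_i\in a_iM_i$ for all $i$, then also $y_i\in a_iM_i$. So the first two $w$-values in the display coincide, and the third is $1$.

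(b) Let $w(A_1,\dots,A_n)$ denote the normal subgroup generated by the values of $w$ on $A_1\times\dots\times A_n$. We show by induction that multiplying the $s$th entry by an element of $M_s$ does not change the value of $w$ modulo $W=w(A_1,\dots,M_s,\dots,A_n)$. The case $n=1$ is clear. Since $[v,u]=[u,v]^{-1}$, we may assume that $w=[u,v]$ with $x_s$ in $u$. Let $U$ and $V$ be the subgroups generated by the values of $u$ and $v$ on $A_1\times\dots\times M_s\times\dots\times A_n$. Their generators commute modulo $W$, so $[U,V]\le W$. By induction the value $c$ of $u$ changes to $cz$ with $z\in U$, while the value $d$ of $v$ is unchanged. As $d$ and $[c,d]$ lie in $V$, \eqref{ids} gives $[cz,d]\equiv[c,d]\pmod W$.
\end{proof}

\begin{lemma}\label{marginal}
If a normal subgroup $V$ of a group $H$ contains no nontrivial $w$-value of $H$, then $V$ centralizes every $w$-value of $H$.
\end{lemma}

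\begin{proof}
The word $w$ vanishes on tuples having an entry in $V$. By Lemma \ref{comb}(b), its value depends on the entries only modulo $V$. Conjugation by an element of $V$ does not change the entries modulo $V$.
\end{proof}

When all the $A_i$ are equal to $G$, the following lemma is contained in \cite{DMS0}; see also \cite{DKS}. The induction on sets of variables in its proof is the one used in \cite[Section 4]{DMS}.

\begin{lemma}\label{countable}
Let $A_1,\dots,A_n$ be normal subgroups of a profinite group $G$. If the set of values of $w$ on $A_1\times\dots\times A_n$ is countable, then it is finite.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,n\}$ and an open normal subgroup $M$ of $G$, let $B(I,M)$ consist of the tuples in $A_1\times\dots\times A_n$ whose $i$th entry lies in $M$ for all $i\in I$. We claim that if $I\ne\emptyset$, then $w$ vanishes on $B(I,M)$ for all sufficiently small $M$. The case $|I|=1$, together with Lemma \ref{comb}(b), shows that the value of $w$ depends on the entries only modulo some open normal subgroup, and this proves the lemma.

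We use downward induction on $|I|$. Choose $M$ so that $w$ vanishes on $B(I\cup\{j\},M)$ for every $j\notin I$; if $|I|=n$, take $M=G$. By Lemma \ref{comb}(b), on $B(I,M)$ the value of $w$ depends on the entries indexed by $j\notin I$ only modulo $M$.

The group $B(I,M)$ is a union of finitely many cosets of $\prod_i(A_i\cap M)$. Let $\Omega$ be one of them. It is covered by countably many closed fibres of $w$. By Baire's theorem, $w$ is constant on a subset $\prod_i a_i(A_i\cap L)$ of $\Omega$, where $L\le M$ is open and normal in $G$. Apply Lemma \ref{comb}(a) to each index in $I$ in turn. We find that $w$ vanishes on the tuples in $B(I,L)$ whose $j$th entry is $a_j$ for all $j\notin I$. By the previous paragraph, $w$ vanishes on $\Omega\cap B(I,L)$. Intersecting the subgroups $L$ obtained for the various $\Omega$ proves the claim.
\end{proof}

\section{Groups in which the $w$-values near $1$ are FC-elements}\label{sec:FC}

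In this section we use the theorem of J.~C.~R.~Wilson \cite{Wi} that $w$ is concise: if an abstract group has only finitely many $w$-values, then they generate a finite subgroup.

\begin{proposition}\label{FC}
Let $N$ be an open normal subgroup of a profinite group $G$. If all $w$-values of $G$ lying in $N$ are FC-elements, then $w(G)$ is abelian-by-finite.
\end{proposition}

\begin{proof}
Let $X\subseteq N$ be the set of values of $w$ on tuples having at least one entry in $N$. We first show that $Y=\{[x,y]\mid x,y\in X\}$ is finite.

If $Y$ is infinite, then it has infinite image in some countably based quotient of $G$, since countably many open normal subgroups suffice to separate the points of a countable set. The images of elements of $X$ are still FC-elements. Thus, in proving that $Y$ is finite, we may assume that $G$ is countably based.

Then $X$ has a countable dense subset $S$. For $x,y\in X$ we can choose $x'\in S\cap C_G(y)x$ and then $y'\in S\cap C_G(x')y$, because both centralizers are open. We obtain
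\[
[x,y]=[x',y]=[x',y'].
\]
So $Y$ is countable. But $Y$ is a finite union of sets, each of which is the set of values of the multilinear commutator word
\[
[w(x_1,\dots,x_n),w(x_{n+1},\dots,x_{2n})]
\]
on a product of copies of $G$ and $N$. By Lemma \ref{countable}, $Y$ is finite.

Return to the original group $G$ and choose an open normal subgroup $M\le N$ containing no nontrivial element of $Y$. The $w$-values with an entry in $M$ lie in $X\cap M$, so they commute with one another. They therefore generate an abelian closed normal subgroup $R\le w(G)\cap M$. By Lemma \ref{comb}(b), the value of $w$ in $G/R$ depends on the entries only modulo $M/R$. Hence $G/R$ has finitely many $w$-values, and $w(G)/R$ is finite by conciseness.
\end{proof}

\section{Groups in which nontrivial $w$-values have finite centralizers}\label{sec:finite}

This section is devoted to Theorem \ref{finite}. We begin with the facts needed for pro-$p$ groups.

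Let $S$ be a finitely generated pro-$p$ group. Its Zassenhaus series $D_i=\prod_{jp^m\ge i}\gamma_j(S)^{p^m}$ has trivial intersection. Commutators and $p$th powers in $S$ make $\widehat L(S)=\bigoplus_i D_i/D_{i+1}$ a restricted Lie algebra over $\mathbb F_p$, generated as such by $D_1/D_2$ (see \cite[Chapters 11 and 12]{DDMS}). Let $L(S)$ be the ordinary Lie subalgebra generated by $D_1/D_2$. Then $\widehat L(S)$ is spanned by the elements $\ell^{[p]^m}$, where $m\ge0$ and $\ell$ runs over any spanning set of $L(S)$. Below, the generators themselves count as commutators of weight $1$.

\begin{theorem}[Zelmanov {\cite[Theorem 1.1]{Ze}}]\label{Z}
A Lie algebra is nilpotent if it satisfies a nontrivial polynomial identity and has a finite set of generators all commutators in which are ad-nilpotent.
\end{theorem}

\begin{theorem}[Wilson and Zelmanov {\cite{WZ}}]\label{WZ}
If a nontrivial group word vanishes on $g_1T\times\dots\times g_rT$ for some open subgroup $T$ of $S$ and some $g_i\in S$, then $L(S)$ satisfies a nontrivial polynomial identity.
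\end{theorem}

We apply these theorems in the usual way; compare the proof of \cite[Proposition 5.6]{DMS}.

\begin{lemma}\label{pro-p}
A pro-$p$ group $P$ in which each nontrivial $w$-value has finite centralizer is soluble.
\end{lemma}

\begin{proof}
Let $\delta_0=x_1$ and let $\delta_{k+1}$ be the commutator of two copies of $\delta_k$ in disjoint variables. Every $\delta_{k+1}$-value is a $\delta_k$-value. So the $\delta_k$-values are closed under commutation and, by induction on $n$, they are $w$-values for all large $k$. Fix such a $k$. All $\delta_k$-values of $P$ have finite order, since each element lies in its own centralizer.

We may assume that there is a $\delta_k$-value $a\ne1$. Choose an open normal subgroup $N$ of $P$ with $C_N(a)=1$. It suffices to show that each $\delta_k$-value $b$ in $N$ is trivial, for then $N$ and $P/N$ are both soluble.

Let $S$ be the closed subgroup generated by $a$ and $b$. By Baire's theorem, some word $\delta_k^{p^e}$ vanishes on a nonempty open set of $2^k$-tuples from $S$. Hence $L(S)$ satisfies a polynomial identity, by Theorem \ref{WZ}. A Lie commutator $\ell$ of weight $i$ in $aD_2,bD_2$ equals $cD_{i+1}$, where $c$ is the corresponding group commutator in $a,b$. As $c$ is a $\delta_k$-value of $P$, we have $c^{p^m}=1$ for some $m$. Thus $\ell^{[p]^m}=0$ and $(\operatorname{ad}\ell)^{p^m}=0$. By Theorem \ref{Z}, only finitely many of the commutators $\ell$ are nonzero. Therefore $\widehat L(S)$ has a finite spanning set, and $S$ is a finite $p$-group. Its normal subgroup $S\cap N$ meets $Z(S)$ trivially, because $C_N(a)=1$. So $S\cap N=1$ and $b=1$.
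\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that $G$ is infinite. Fix a $w$-value $a\ne1$ and an open normal subgroup $N$ with $C_N(a)=1$. Note that $a\notin N$.

Let $M\le N$ be open and normal in $G$, and let $P$ be a Sylow subgroup of $M$. By the Frattini argument $G=N_G(P)M$, so $aM$ contains a $w$-value of the group $N_G(P)$. Lemma \ref{marginal}, applied to $N_G(P)$, gives the following.
\begin{itemize}
\item[$(*)$] A characteristic subgroup of $P$ either contains a nontrivial $w$-value of $G$ or centralizes an element of $aN$ which is a $w$-value.
\end{itemize}

\smallskip
\noindent{\it Step 1. The Sylow subgroups of $N$ are finite.}

Suppose that a Sylow subgroup $P$ of $N$ is infinite. It is soluble by Lemma \ref{pro-p}. Let $T$ be the last infinite term of its closed derived series. An open normal subgroup of $T$ meeting the finite group $T'$ trivially is central in $T$, so $Z(T)$ is infinite. Either alternative in $(*)$ yields a nontrivial $w$-value centralized by $Z(T)$, a contradiction.

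\smallskip
It follows that all sufficiently small open normal subgroups of $G$ have order coprime to any given positive integer. Shrinking $N$, we may assume that its order is coprime to that of $a$. Then $aN=a^N$ by Lemma \ref{coprime}(b), so $C_N(b)=1$ for all $b\in aN$. The second alternative in $(*)$ is now impossible for a nontrivial subgroup.

\smallskip
\noindent{\it Step 2. Each finite soluble subgroup $F$ of $G$ normalizes a finite elementary abelian subgroup $V$, of order coprime to $|F|$, such that $V$ contains a nontrivial $w$-value of $G$, and $C_V(f)=1$ for every nontrivial $w$-value $f$ of $G$ lying in $F$.}

Choose $M\le N$, open and normal in $G$, which has order coprime to $|F|$ and meets each of these finitely many centralizers $C_G(f)$ trivially. Since $G$ is infinite, $M\ne1$. By Lemma \ref{coprime}(a), $F$ normalizes a nontrivial Sylow $q$-subgroup $Q$ of $M$ for some prime $q$, and $Q$ is finite by Step 1. In view of $(*)$, the subgroup $V=\{z\in Z(Q)\mid z^q=1\}$ is as required.

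\smallskip
\noindent{\it Step 3. A contradiction.}

We apply Step 2 three times. Taking $F=1$, we obtain a $w$-value $t$ of prime order $p$. Taking $F=\langle t\rangle$, we obtain a finite abelian $t$-invariant subgroup $A$ which contains a nontrivial $w$-value and satisfies $C_A(t)=1$. Taking $F=A\langle t\rangle$, we obtain a finite abelian $F$-invariant subgroup $V\ne1$, of order coprime to $|A|$, with $C_V(t)=C_V(A)=1$.

A classical computation for Frobenius groups (cf.\ \cite[Theorem 3.4.3]{Go}) shows that this cannot happen. Write $V$ additively, as a right $F$-module, and let $v\in V$. For $0<i<p$ we have $C_A(t^i)=1$, so by \eqref{onto} the element $(t^i)^y$ runs once through $t^iA$ as $y$ runs through $A$. Hence
\[
\sum_{y\in A}\Bigl(\sum_{i=0}^{p-1}v\,(t^y)^i\Bigr)=|A|\,v+\sum_{i=1}^{p-1}\Bigl(\sum_{z\in A}v\,t^iz\Bigr).
\]
Each inner sum on the left is fixed by the conjugate $t^y$ of $t$, and each inner sum on the right is fixed by $A$. So all of them are zero. Thus $|A|\,v=0$, whence $v=0$. This contradicts the fact that $V$ is nontrivial.
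\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:final}

By Dicman's lemma \cite[14.5.7]{Ro}, finitely many FC-elements of finite order always lie in a finite normal subgroup.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $G$ is infinite. By the hypothesis and Proposition \ref{FC}, it is enough to find an open normal subgroup containing no $w$-value with finite centralizer. So we may also assume that some $w$-value $a$ has finite centralizer, since otherwise $G$ itself will do.

If a $w$-value $x$ has infinite order, we argue as in \cite[Corollary 4.8]{DMS}. The subgroup $C_G(x)$ is infinite, hence open, and each of its elements is centralized by the infinite group $\langle x\rangle$. The normal core of $C_G(x)$ is then as required.

Suppose finally that all $w$-values have finite order. Let $D$ be the abstract subgroup generated by the $w$-values with open centralizer, and let $K$ be its closure. By Dicman's lemma, $D$ is a union of finite normal subgroups of $G$, so Lemma \ref{quotient} applies. Each nontrivial $w$-value of $G/K$ is the image of a $w$-value with finite centralizer in $G$, and therefore has finite centralizer in $G/K$. Moreover, $K$ contains no element with finite centralizer in $G$. In particular $a\notin K$, so $w(G/K)\ne1$. By Theorem \ref{finite}, $G/K$ is finite. Thus $K$ is the required open normal subgroup.
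\end{proof}

We remark that $w(M)$ is abelian for the open subgroup $M$ found in the proof of Proposition \ref{FC}. So the argument also gives \cite[Corollary 1.2]{DMS}.

\end{document}
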